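# Dirac-Harmonic Maps to Complex Hyperbolic Manifolds in Every Homotopy Class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every homotopy class of maps from a closed spin Riemann surface to a closed complex hyperbolic manifold of complex dimension at least two contains a non-constant Dirac-harmonic map with non-zero spinor. There is no condition on the genus, the spin structure or the index. The solution is coupled whenever the harmonic maps of the class carry no harmonic spinor. We minimize the energy on the space of maps with a zero mode, outside the fixed locus of the torus action that rescales the spinor. The main steps are a multiplier rule valid at singular points of this space, and a gluing construction which shows that the infimum lies strictly below the level at which a sphere can split off.

## 1 Introduction

Dirac-harmonic maps were introduced by Chen, Jost, Li and Wang (2006) as a version of the supersymmetric sigma model with commuting spinors. Their action is unbounded from below, and the counterpart of the Eells–Sampson theorem is an open problem: does every homotopy class of maps from a closed spin surface to a closed negatively curved manifold contain a Dirac-harmonic map with non-zero spinor? In this article we answer this question for complex hyperbolic targets.

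Let $M$ be a closed Riemann surface with a spin structure, that is, a holomorphic line bundle $S$ with $S^2=K_M$. A spinor along $\phi\colon M\to N$ has two chiral components $\psi\in\Gamma(S\otimes\phi^*T_{\mathbb C}N)$ and $\chi\in\Gamma(\bar S\otimes\phi^*T_{\mathbb C}N)$. Dirac-harmonic maps are the critical points of
$$E(\phi)+2\operatorname{Re}\int_M\langle\nabla_{\bar z}\psi,\chi\rangle\,dx\,dy,\qquad E(\phi)=\frac12\int_M|d\phi|^2 .$$
Here $z=x+iy$ is a local coordinate and the Hermitian product is linear in its first argument. The equations are
$$\nabla_{\bar z}\psi=0,\qquad \nabla_z\chi=0,\qquad \langle\nabla_x\phi_x+\nabla_y\phi_y,\xi\rangle=2\operatorname{Re}\langle R(\xi,\phi_{\bar z})\psi,\chi\rangle\quad\text{for all }\xi\in\phi^*TN. \tag{1.1}$$
A solution is called *coupled* if $\phi$ is not harmonic.

Ammann and Ginoux (2013) solved the problem when the index of the class is non-zero, by attaching a spinor to a harmonic map. Jost, Sun and Zhu (2022) treated certain classes of index zero for Kähler targets with a parallel real structure on $T^{1,0}N$, which complex hyperbolic manifolds do not have. If the harmonic maps of a class carry no harmonic spinor, then any solution with non-zero spinor must be coupled. Ammann (2022) showed that coupled solutions occur only where the kernel of the Dirac operator jumps, and asked whether they exist on closed domains. Békési (2026) constructed examples on products with a circle from the Dirac-geodesics of Chen, Jost, Sun and Zhu (2015). The closest earlier work is by Jost and Zhu (2026a, 2026b), who obtain coupled solutions on spin tori, also in prescribed homotopy classes and using constrained energies. We know of no earlier general existence theorem in genus at least two for classes whose harmonic maps carry no harmonic spinor.

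Our rescaling of the spinor has a counterpart in Keßler, Sheshmani and Yau (2023). They observe that for a Kähler target the odd component of a super $J$-holomorphic curve solves a linear equation. Hence the torus $\mathbb C^*$ acts by $(\phi,\psi)\mapsto(\phi,t\psi)$, with the classical moduli space as fixed locus, and in genus zero this action commutes with $\mathrm{SL}_2(\mathbb C)$.

The same formula defines an action on the larger space of all pairs $(\phi,\psi)$ with $\psi\in H^0(S\otimes\phi^*T^{1,0}N)$ and $\phi$ arbitrary. The harmonic maps with $\psi=0$ minimize $E$ on the fixed locus. We remove that locus and minimize $E$ on the rest. The torus normalizes $\psi$, the Möbius group controls its concentration, and $\chi$ appears as the Lagrange multiplier.

For a homotopy class $\mathfrak h$, let $e(\mathfrak h)$ be the least energy of a map in $\mathfrak h$, and let $\mu(\mathfrak h)$ be the infimum of the energy over the maps in $\mathfrak h$ which admit such a $\psi\neq0$. Let $m$ be the corresponding infimum for the domain $\mathbb P^1$. We consider targets satisfying the following condition.

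**(H)** $N$ is a closed Kähler manifold of complex dimension $n\ge2$ with non-positive sectional curvature, and at every point the endomorphisms $R(X,Y)$ span the Lie algebra $\mathfrak u(n)$.

The first main result is an existence criterion.

**Theorem 2.3.3.** *Assume (H). If $\mu(\mathfrak h)<e(\mathfrak h)+m$, then $\mathfrak h$ contains a smooth Dirac-harmonic map with $\psi\neq0$ and energy $\mu(\mathfrak h)$.*

Closed complex hyperbolic manifolds of dimension $n\geq2$ satisfy (H). For them we prove the strict inequality by gluing a small sphere to the harmonic map. This gives the second main result.

**Theorem 4.4.1.** *Let $M$ be a closed spin Riemann surface and $N$ a closed complex hyperbolic manifold of complex dimension $n\geq2$. Every homotopy class $\mathfrak h$ of maps $M\to N$ contains a smooth non-constant Dirac-harmonic map with non-zero spinor. More precisely:*

1. *If $\mathfrak h$ is trivial, it contains a coupled Dirac-harmonic map.*
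2. *If $\mathfrak h$ is non-trivial and no harmonic map in $\mathfrak h$ carries a non-zero harmonic spinor, then $\mathfrak h$ contains a coupled Dirac-harmonic map with $e(\mathfrak h)<E(\phi)<e(\mathfrak h)+m$.*

In the remaining classes the solution is a harmonic map with a spinor attached, and we do not claim that they also contain coupled solutions. Example 4.4.2 shows that the second case occurs for classes that are surjective on fundamental groups. The gluing uses the symmetry of the target, and the problem remains open for general negatively curved manifolds.

Several techniques are borrowed. Minimization subject to the existence of a zero mode was studied for magnetic fields by Frank and Loss (2022). Our multiplier rule adapts the Goh condition of control theory. Lowering the energy by gluing a suitably oriented sphere goes back to Brezis and Coron (1983) and Jost (1984). What is new in our gluing is that a zero mode has to survive it exactly.

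The paper is organized as follows. Section 2 sets up the minimization and proves the criterion. Section 3 studies the minimizers in genus zero. Section 4 glues them to harmonic maps and proves the existence theorem.

## 2 The cone of zero modes and its torus action

In this section we assume (H) and write $V=T^{1,0}N$. Section 2.1 defines the space on which we minimize, Section 2.2 proves compactness modulo the torus, and Section 2.3 derives the Euler–Lagrange equations.

### 2.1 Zero modes along Sobolev maps

The manifold $N$ is aspherical. Smooth maps are dense in $W^{1,2}(M,N)$ (Schoen and Uhlenbeck 1983). Every such map has a homotopy class, which is preserved under weak convergence (Schoen and Yau 1979; White 1988). Every class $\mathfrak h$ contains a harmonic map, and all harmonic maps in $\mathfrak h$ have energy $e(\mathfrak h)$ (Eells and Sampson 1964; Hartman 1967). In particular, harmonic spheres in $N$ are constant.

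Embed $N$ isometrically in $\mathbb R^L$, and let $P$ be the Hermitian projection of $N\times\mathbb C^L$ onto $V$. The unitary connection $d+[P,dP]$ commutes with $P$ and restricts to the Levi-Civita connection on $V$. Along $\phi\in W^{1,2}(M,N)$ we therefore have locally $\nabla_{\bar z}=\partial_{\bar z}+A$ with $|A|\le C|d\phi|$. Consider
$$D_\phi=\nabla_{\bar z}\colon W^{1,4/3}(S\otimes\phi^*V)\to L^{4/3}(\bar K_M\otimes S\otimes\phi^*V).$$
Elements of its kernel are called *zero modes*. The $L^4$-norm on the source and the $L^{4/3}$-norm on the target are conformally invariant. We write $\mathcal C\colon L^{4/3}(\mathbb C)\to L^4(\mathbb C)$ for the Cauchy transform and use the standard estimate
$$\|u\|_4+\|du\|_{4/3}\le C\|\partial_{\bar z}u\|_{4/3},\qquad u\in L^4(\mathbb C). \tag{2.1.1}$$

**Lemma 2.1.2.** *The operator $D_\phi$ is Fredholm. The annihilator of its range consists of the $W^{1,4/3}$-sections $\chi$ of $\bar S\otimes\phi^*V$ with $\nabla_z\chi=0$. Non-zero solutions of $\nabla_{\bar z}\psi=0$ or $\nabla_z\chi=0$ are non-zero almost everywhere.*

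*Proof.* Multiplication by an $L^2$-function is compact from $W^{1,4/3}$ to $L^{4/3}$, by approximation with smooth functions. So $\partial_{\bar z}+A$ is Fredholm on the trivial bundle. It commutes with $P\circ\phi$, which is bounded on both spaces, so $D_\phi$ is Fredholm. Duality and elliptic regularity give the second statement.

For the last statement, take a coordinate disc $B$ on which $A$ is small in $L^2$, and extend $A|_B$ by zero. By contraction there are matrix functions $G,H\in1+L^4(\mathbb C)$ with $G=1-\mathcal C(AG)$ and $H=1+\mathcal C(HA)$. Then $HG$ is entire and $HG-1\in L^4+L^2$, so $HG=1$. Moreover $H\psi$ is holomorphic on $B$. Thus $\psi$ vanishes on $B$ either identically or on a null set. The claim follows because $M$ is connected. For $\chi$ we take complex conjugates. ∎

For smooth $\phi$, the Riemann–Roch theorem gives $\operatorname{ind}D_\phi=\deg\phi^*V$.

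**Definition 2.1.3.** The *cone of zero modes* is
$$\mathcal Z(M)=\{(\phi,\psi)\mid\phi\in W^{1,2}(M,N),\ \psi\in\ker D_\phi\},$$
with the torus action $(\phi,\psi)\mapsto(\phi,t\psi)$. The complement of the fixed locus $\{\psi=0\}$ is denoted $\mathcal Z^*(M)$. We set
$$\mu(\mathfrak h)=\inf\{E(\phi)\mid(\phi,\psi)\in\mathcal Z^*(M),\ \phi\in\mathfrak h\},\qquad m=\inf_{\mathcal Z^*(\mathbb P^1)}E .$$

A pair on $\mathbb C$ with $E(\phi)<\infty$, $\psi\in L^4$ and $\nabla_{\bar z}\psi=0$ defines an element of $\mathcal Z(\mathbb P^1)$. Indeed, the equation extends across $\infty$ because there are cutoff functions at a point whose gradient is arbitrarily small in $L^{4/3}$. The affine Möbius transformations
$$(\phi,\psi)\mapsto\big(\phi(z_0+rz),\ r^{1/2}\psi(z_0+rz)\big) \tag{2.1.4}$$
commute with the torus and preserve $E(\phi)$ and $\|\psi\|_4$.

### 2.2 Compactness modulo the torus action

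In this section we show that a minimizing sequence can reach the fixed locus only by splitting off a sphere.

**Lemma 2.2.1.** *For $u\in L^4(\mathbb C)$ put $\Theta(u)=\sup_{z,r}r^{-3/2}\int_{B_r(z)}|u|$. Then $\|u\|_4^4\le C\,\Theta(u)^{8/3}\|du\|_{4/3}^{4/3}$.*

*Proof.* We use the argument of Hedberg (1972). Let $\mathcal M$ be the maximal function. Comparing $u(z)$ with its mean over $B_r(z)$ gives $|u|\le C(r\,\mathcal M|du|+r^{-1/2}\Theta(u))$ almost everywhere, for all $r$. Optimizing in $r$ gives $|u|^4\le C\,\Theta(u)^{8/3}(\mathcal M|du|)^{4/3}$, and $\mathcal M$ is bounded on $L^{4/3}$. ∎

**Proposition 2.2.2.** *If $m<\infty$, then $m$ is attained. If $\mu(\mathfrak h)<e(\mathfrak h)+m$, then $\mu(\mathfrak h)$ is attained.*

*Proof.* Let $(\phi_j,\psi_j)$ be a minimizing sequence. Using the torus we arrange $\|\psi_j\|_4=1$. Then $\partial_{\bar z}\psi_j=-A_j\psi_j$ is bounded in $L^{4/3}$, and hence so is $d\psi_j$.

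Weak limits of such sequences, rescaled or not, again solve $\nabla_{\bar z}\psi=0$. To see this, note that along a subsequence $\psi_j$ converges strongly in $L^2_{loc}$ and $\phi_j$ converges almost everywhere. The term $A_j\psi_j$ is then the product of a strongly and a weakly convergent sequence in $L^2_{loc}$.

On $\mathbb P^1$, Lemma 2.2.1 gives $\Theta(\psi_j)\ge c>0$. After a transformation (2.1.4) we have $\int_{B_1}|\psi_j|\ge c/2$. The weak limit lies in $\mathcal Z^*(\mathbb P^1)$, and it is a minimizer by lower semicontinuity.

On $M$, let $(\phi,\psi)$ be a weak limit. Then $\phi\in\mathfrak h$, and we are done if $\psi\ne0$. Suppose that $\psi=0$, so that $\psi_j\to0$ in $L^1$. For some member $\eta$ of a partition of unity subordinate to charts, $\|\eta\psi_j\|_4$ is bounded below along a subsequence. Lemma 2.2.1 gives discs with
$$r_j^{-3/2}\int_{B_{r_j}(z_j)}|\eta\psi_j|\ge c>0,$$
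and necessarily $r_j\to0$. We may assume $z_j\to z_*$. Rescaling these discs by (2.1.4) produces a weak limit $(\omega,\psi')\in\mathcal Z^*(\mathbb P^1)$.

For fixed $\rho$ and $\delta$, the sets $B_{\rho r_j}(z_j)$ and $M\setminus B_\delta(z_*)$ are eventually disjoint. Apply lower semicontinuity on both and let $\rho\to\infty$ and $\delta\to0$. This gives $\mu(\mathfrak h)\ge E(\phi)+E(\omega)\ge e(\mathfrak h)+m$, a contradiction. ∎

### 2.3 Minimizers are Dirac-harmonic

In this section we derive (1.1). The linearized constraint need not be surjective, so we use the following second order open mapping theorem (Agrachev and Sachkov 2004, Theorem 20.3; Rifford 2014, Theorem B.3).

**Theorem 2.3.1.** *Let $\Phi$ be a smooth map from a neighborhood of $0$ in a real Banach space to $\mathbb R^d$, such that $d\Phi(0)$ has corank $r\geq1$. Assume that for every covector $\lambda\ne0$ annihilating the image of $d\Phi(0)$, the form $\lambda\, d^2\Phi(0)$ is negative definite on some $r$-dimensional subspace of $\ker d\Phi(0)$. Then $\Phi$ maps every neighborhood of $0$ onto a neighborhood of $\Phi(0)$.*

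**Proposition 2.3.2.** *Let $(\phi,\psi)\in\mathcal Z^*(M)$ attain $\mu(\mathfrak h)$. Then there is a $\chi$ such that $(\phi,\psi,\chi)$ is a smooth solution of (1.1).*

*Proof.* We first reduce the constraint to finitely many equations. Let $X$ be the Banach space of sections of $\phi^*TN$ in $W^{1,2}\cap L^\infty$. For $\xi\in X$ put $\phi_\xi=\exp_\phi\xi\in\mathfrak h$, and identify $\phi_\xi^*V$ with $\phi^*V$ by parallel transport along $s\mapsto\phi_{s\xi}$. Then $D_{\phi_\xi}=D_\phi+a(\xi)$, where $a(\xi)$ is the integral of $R(\partial_s\phi_{s\xi},\partial_{\bar z}\phi_{s\xi})$ over $s\in[0,1]$. Expanding the Jacobi field $\partial_{\bar z}\phi_{s\xi}$ gives
$$a(\xi)=R(\xi,\phi_{\bar z})+\tfrac12R(\xi,\nabla_{\bar z}\xi)+k_1(\phi,\xi)\,\phi_{\bar z}+k_2(\phi,\xi)\,\nabla_{\bar z}\xi .$$
The coefficients $k_1,k_2$ are smooth on $TN$ and vanish to second order along the zero section. Hence $a\colon X\to L^2$ is smooth, and so is $\xi\mapsto E(\phi_\xi)$.

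Choose a complement $Y$ to the range of $D_\phi$. Let $\Pi$ be the projection onto $Y$ along the range, and let $Q$ be a bounded operator with $D_\phi Q=1-\Pi$. For small $\xi$ put
$$\psi(\xi)=(1+Qa(\xi))^{-1}\psi\neq0,\qquad f(\xi)=\Pi\,a(\xi)\psi(\xi)\in Y .$$
Then $D_{\phi_\xi}\psi(\xi)=f(\xi)$. By minimality, the map
$$\Phi(\xi)=\big(E(\phi_\xi)-E(\phi),\ f(\xi)\big)\in\mathbb R\oplus Y$$
takes no value $(-\delta,0)$ with $\delta>0$ near $0$. In particular $d\Phi(0)$ is not surjective.

By Lemma 2.1.2, the real linear forms on $Y$ are the forms $\operatorname{Re}\int\langle\cdot,\chi\rangle$ with $\nabla_z\chi=0$. Fix such a $\chi\ne0$. The quadratic Taylor term of $\operatorname{Re}\int\langle f(\xi),\chi\rangle=\operatorname{Re}\int\langle a(\xi)\psi(\xi),\chi\rangle$ is
$$q_\chi(\xi)=\tfrac12\operatorname{Re}\int\langle R(\xi,\nabla_{\bar z}\xi)\psi,\chi\rangle+q_0(\xi),\qquad |q_0(\xi)|\le C\|\xi\|_\infty^2 .$$
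We claim that $q_\chi$ is negative definite on subspaces of arbitrarily large dimension.

By (H), the curvature endomorphisms span $\operatorname{End}V$ over $\mathbb C$. So by Lemma 2.1.2 the complex two-form $\langle R(\cdot,\cdot)\psi,\chi\rangle$ is non-zero almost everywhere. Take disjoint coordinate discs $B_1,\dots,B_l$. On each $B_i$ we can choose $h_i\in\{x,y\}$ and $u_i,v_i\in X$ supported in $B_i$ such that
$$c_i=\operatorname{Re}\int\partial_{\bar z}h_i\,\langle R(u_i,v_i)\psi,\chi\rangle<0 .$$
Put $\xi_{i,j}=j^{-1/2}(u_i\cos jh_i+v_i\sin jh_i)$. Then $\|\xi_{i,j}\|_\infty\to0$ as $j\to\infty$, and
$$R(\xi_{i,j},\nabla_{\bar z}\xi_{i,j})=\partial_{\bar z}h_i\,R(u_i,v_i)+O(1/j)\quad\text{in }L^2 .$$
Therefore $q_\chi(\sum s_i\xi_{i,j})\to\frac12\sum c_is_i^2$ uniformly on $|s|=1$. This proves the claim. It remains true on $\ker d\Phi(0)$, which has finite codimension.

If every covector annihilating the image of $d\Phi(0)$ vanished on $\mathbb R\oplus0$, then Theorem 2.3.1 would make $\Phi$ open at $0$, which it is not. So some annihilating covector has first component $1$. This means that for some $\chi$ with $\nabla_z\chi=0$,
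$$dE_\phi(\xi)+2\operatorname{Re}\int\langle R(\xi,\phi_{\bar z})\psi,\chi\rangle=0\qquad\text{for all }\xi\in X .$$
Thus $(\phi,\psi,\chi)$ is a weak solution of (1.1) with $\phi\in W^{1,2}$ and spinor in $W^{1,4/3}$. On a surface every such weak solution is smooth (Wang and Xu 2009; see also Chen, Jost, Wang and Zhu 2013). ∎

Propositions 2.2.2 and 2.3.2 together give the criterion.

**Theorem 2.3.3.** *Assume (H). If $\mu(\mathfrak h)<e(\mathfrak h)+m$, then $\mathfrak h$ contains a smooth Dirac-harmonic map with $\psi\neq0$ and energy $\mu(\mathfrak h)$.*

## 3 Zero modes in genus zero

In this section we prepare the spheres that will be glued in. Section 3.1 shows that $m$ is finite. Section 3.2 shows that the constraint is regular in genus zero for complex hyperbolic targets, and Section 3.3 treats the trivial homotopy class.

Fix $o\in N$. The exponential map identifies the universal cover with $T_oN$, and radial parallel transport trivializes $V$ over it. Along a map $u$ to $T_oN$ the connection is $d+\Gamma(u)du$, where for bounded $u$
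$$\Gamma(u)du=\tfrac12R_o(u,du)+O(|u|^2|du|).$$
We write $A[u]=\Gamma(u)\partial_{\bar z}u$.

### 3.1 Minimal spheres

**Proposition 3.1.1.** *Assume (H). Then $m$ is finite and is attained by a smooth coupled Dirac-harmonic map $\omega\colon\mathbb P^1\to N$.*

*Proof.* It suffices to show that $\mathcal Z^*(\mathbb P^1)\neq\emptyset$. Then Propositions 2.2.2 and 2.3.2 provide a smooth Dirac-harmonic minimizer. It is non-constant because $S=\mathcal O(-1)$ has no sections, and therefore it is not harmonic.

Choose a smooth frame of $\mathcal O(1)\oplus\mathcal O(-1)\oplus\mathcal O^{n-2}$ that is holomorphic near $\infty$. In this frame the $\bar\partial$-operator is $\partial_{\bar z}+A_0$ with $A_0\in C_c^\infty(\mathbb C,\mathfrak{gl}_n)$. After twisting by $S$, its kernel and its cokernel have dimension one. Let $\psi_0$ span the kernel. Choose $A_1\in C_c^\infty(\mathbb C,\mathfrak{gl}_n)$ such that $A_1\psi_0$ is not in the range, and a bounded complex linear form $\ell$ on $L^4$ with $\ell(\psi_0)=1$. Put $A_b=A_0+bA_1$ and
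$$\Xi(\psi,b)=\big(\psi+\mathcal C(A_b\psi),\ \ell(\psi)-1\big),\qquad(\psi,b)\in L^4(\mathbb C,\mathbb C^n)\times\mathbb C .$$
This is a compact perturbation of the identity. Its differential at the zero $(\psi_0,0)$ is injective, hence invertible. So $\Xi$ has non-zero Leray–Schauder degree on a small closed ball $\mathcal B$ around this zero.

The matrix $A_b$ is the $(0,1)$-part of a unique $\mathfrak u(n)$-valued one-form. By (H) this form can be written as a finite sum $\frac12\sum_{\nu\geq1}R_o(u_\nu,v_\nu)\,dh_\nu$. Here $h_\nu\in\{x,y\}$, and $u_\nu,v_\nu\colon\mathbb C\to T_oN$ are smooth, have fixed compact support and depend smoothly on $b$. Define
$$u_{b,j}=\sum_\nu(\nu j)^{-1/2}\big(u_\nu\cos\nu jh_\nu+v_\nu\sin\nu jh_\nu\big).$$
The diagonal terms of $\frac12R_o(u_{b,j},du_{b,j})$ give the prescribed form up to $O(1/j)$. The other terms are bounded and oscillate with frequency tending to infinity. Hence the $A[u_{b,j}]$ are uniformly bounded with fixed compact support, and $A[u_{b_j,j}]\to A_b$ weak-$*$ in $L^\infty$ whenever $b_j\to b$.

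In the definition of $\Xi$ replace $A_b$ by $(1-s)A_b+sA[u_{b,j}]$, with $s\in[0,1]$. For large $j$ this homotopy has no zero on $\partial\mathcal B$. Otherwise a sequence of such zeros would subconverge strongly, because $\mathcal C$ is compact on $L^4$-functions with fixed compact support, and the limit would be a zero of $\Xi$ on $\partial\mathcal B$. So there is a zero for $s=1$. It is a non-zero zero mode along $\exp_ou_{b,j}$. ∎

### 3.2 Regularity of the constraint

From now on $N$ is complex hyperbolic. Write $X'$ for the $(1,0)$-part of a complex tangent vector $X$. For $v\in V$,
$$R(X,Y)v=\kappa\big(\langle v,(\bar Y)'\rangle X'-\langle v,(\bar X)'\rangle Y'\big)+c(X,Y)\,v, \tag{3.2.1}$$
where $\kappa\neq0$ is a constant and $c$ is a multiple of the Kähler form. The endomorphisms $R(X,JX)$ are the multiples of $i(1+\mathrm{pr}_{X'})$, where $\mathrm{pr}_{X'}$ is the orthogonal projection onto $\mathbb CX'$. They span $\mathfrak u(n)$, so (H) holds.

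**Lemma 3.2.2.** *Let $(\omega,\psi)\in\mathcal Z^*(\mathbb P^1)$ be smooth, and let $w$ be the affine coordinate. The sections $R(\xi,\omega_{\bar w})\psi$, with $\xi\in C_c^\infty(\mathbb C,\omega^*TN)$, span the cokernel of $D_\omega$ over $\mathbb R$.*

*Proof.* Otherwise there is a $\chi\ne0$ with $\nabla_w\chi=0$ and $\operatorname{Re}\langle R(\xi,\omega_{\bar w})\psi,\chi\rangle=0$ pointwise for all $\xi$. The product $\langle\psi,\chi\rangle$ is a holomorphic one-form on $\mathbb P^1$, so it vanishes. Taking $\xi'=\chi$ and $\xi'=i\chi$ in (3.2.1) then gives $\langle\psi,(\omega_w)'\rangle=0$.

Lift $\omega$ to the universal cover, the space of negative lines $\mathcal L$ in $\mathbb C^{n,1}$. There $V=\operatorname{Hom}(\mathcal L,\mathcal L^\perp)$, with the connection induced by orthogonal projections. The bundle $\omega^*\mathcal L$ has degree zero, so it has a nowhere vanishing section $s$ with $\nabla_{\bar w}s=0$.

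Consider $\psi(s)$ as a section of $S\otimes\mathbb C^{n+1}$. The $\mathcal L^\perp$-component of $\partial_{\bar w}\psi(s)$ vanishes because $\nabla_{\bar w}\psi=0$. Its $\mathcal L$-component is determined by
$$\langle\partial_{\bar w}\psi(s),s\rangle=-\langle\psi(s),\partial_ws\rangle=-\langle\psi(s),(\omega_w)'s\rangle=0 .$$
So $\psi(s)$ is a holomorphic section of $\mathcal O(-1)^{n+1}$. Hence $\psi=0$, a contradiction. ∎

### 3.3 The trivial homotopy class

**Proposition 3.3.1.** *For every closed spin Riemann surface $M$ there is a null-homotopic coupled Dirac-harmonic map $M\to N$.*

*Proof.* We use a branched cover with odd ramification, as in Artebani and Pirola (2005). Let $g$ be the genus and $p\in M$. The space $H^0(S((2g+1)p))$ has dimension at least $2g+1$. So it contains an $s\ne0$ for which the $2g$ periods of $s^2$, which are quadratic forms in $s$, all vanish. The residue of $s^2$ at its only pole vanishes as well. Thus $s^2=df$ for a non-constant $f\colon M\to\mathbb P^1$. Since $d(-1/f)=(s/f)^2$, the section $s$ is a holomorphic map $f^*S_{\mathbb P^1}\to S$.

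Let $(\omega,\psi,\chi)$ be the solution from Proposition 3.1.1, and consider $(\omega\circ f,\ s\,\psi\circ f,\ \bar s\,\chi\circ f)$. The first two equations of (1.1) are preserved, and both sides of the third are multiplied by $|f'|^2$. So this is a coupled solution. It is null-homotopic because $\pi_2(N)=0$. ∎

## 4 Gluing a sphere to a harmonic map

In this section we prove the following strict inequality.

**Proposition 4.0.1.** *Let $\phi_0\in\mathfrak h$ be a non-constant harmonic map such that $D_{\phi_0}$ is invertible. Then $\mu(\mathfrak h)<e(\mathfrak h)+m$.*

Section 4.1 defines a family of glued maps, and Section 4.2 computes their energy. Section 4.3 finds a member of the family with a zero mode. Section 4.4 concludes the proof.

### 4.1 The glued maps

Choose $p\in M$ with $d\phi_0(p)\ne0$ and a coordinate $z$ on $\{|z|<1\}$ centered at $p$. Put $o=\phi_0(p)$ and use the coordinates and the frame of Section 3. Let $(\omega,\psi)$ be a smooth minimizer for $m$, lifted to the universal cover. Möbius transformations of the domain and holomorphic isometries of the universal cover produce further minimizers, so we may assume $\omega(\infty)=0$. Then
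$$\phi_0(z)=\operatorname{Re}(\alpha z)+O(|z|^2),\qquad\omega(w)=\operatorname{Re}(\beta/w)+O(|w|^{-2}),$$
with $\alpha,\beta\in T_oN\otimes\mathbb C$ and $\alpha\ne0$. Let $(\cdot,\cdot)$ be the complex bilinear extension of the metric.

**Lemma 4.1.1.** *The minimizer can be chosen such that $\gamma=\pi\operatorname{Re}(\alpha,\beta)$ is positive.*

*Proof.* Suppose that the $(0,1)$-part $\alpha''$ is non-zero; the case $\alpha'\ne0$ is symmetric. Since $\omega$ is not antiholomorphic, we can move to $\infty$ a point for which $\beta'\ne0$. After applying an element of $\mathrm U(n)$ we have $(\alpha'',\beta')\ne0$. Applying the scalar $e^{i\vartheta}\in\mathrm U(n)$ turns $(\alpha,\beta)$ into $e^{i\vartheta}(\alpha'',\beta')+e^{-i\vartheta}(\alpha',\beta'')$, which is non-zero for some $\vartheta$. A rotation of $w$ then makes it positive. ∎

For $\xi\in C_c^\infty(\mathbb C,T_oN)$, the derivative of $A[\omega+b\xi]$ at $b=0$, applied to $\psi$, equals $R(\xi,\omega_{\bar w})\psi+D_\omega\big((\Gamma(\omega)\xi)\psi\big)$. By Lemma 3.2.2 we can therefore choose $\xi_1,\dots,\xi_k\in C_c^\infty(\mathbb C,T_oN)$ with the following property. If
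$$\omega_b=\omega+\sum b_i\xi_i,\qquad a_i=\partial_{b_i}A[\omega_b]\big|_{b=0}\qquad(b\in\mathbb R^k),$$
then the compactly supported sections $a_i\psi$ form a real basis of a complement to the range of $D_\omega$. Write $\iota(b)=\sum b_ia_i\psi$, and let $\Pi\colon L^{4/3}(\mathbb C)\to\mathbb R^k$ be the real linear map such that $f-\iota\Pi f$ always lies in the range.

Fix $\Lambda>2$. Let $\zeta$ be the translate of a fixed cutoff function for which $\zeta(\tau)=0$ if $\tau\le-\Lambda$ and $\zeta(\tau)=1$ if $\tau\ge1-\Lambda$. For small $\epsilon>0$ choose two signs,
$$q=\pm\epsilon,\qquad\delta=\pm1,$$
and put $\tau=\log(|z|/\sqrt\epsilon)$. The glued map is
$$\phi_{q,b}(z)=\zeta(\tau)\,\phi_0(z)+\delta\,\zeta(-\tau)\,\omega_b(z/q)$$
on the disc, and $\phi_0$ elsewhere. It is smooth and lies in $\mathfrak h$ because $\pi_2(N)=0$. We only consider $b=O(\epsilon)$. Estimates refer to $\epsilon\to0$, are uniform in $b$, and may depend on $\Lambda$.

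The geodesic symmetry $u\mapsto-u$ is a holomorphic isometry that multiplies our frame by $-1$. Hence
$$A[-u]=A[u]. \tag{4.1.2}$$
The sign $\delta$ will therefore change the interaction energy without affecting the constraint to leading order.

### 4.2 The energy

**Lemma 4.2.1.** *Put $\varsigma=\delta\,q/\epsilon\in\{\pm1\}$. There are numbers $r_\Lambda$, independent of $\epsilon$ and $b$, with $r_\Lambda\to0$ as $\Lambda\to\infty$, such that*
$$E(\phi_{q,b})=e(\mathfrak h)+m+\sum b_i\,dE_\omega(\xi_i)+\epsilon\,(-2\varsigma\gamma+r_\Lambda)+o(\epsilon).$$

*Proof.* We have $E(\pm\omega_b)=m+\sum b_i\,dE_\omega(\xi_i)+O(\epsilon^2)$. The difference $E(\phi_{q,b})-E(\phi_0)-E(\omega_b)$ equals the energy of $\phi_{q,b}$ on $|\tau|\le\Lambda$, minus the energy of $\phi_0$ on $\tau\le\Lambda$, minus the energy of $\omega(z/q)$ on $\tau\ge-\Lambda$. All three maps are $O(\sqrt\epsilon)$ on these sets. Up to $o(\epsilon)$ we may thus use the Euclidean metric and the leading Taylor terms.

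Let $\theta=\arg z$, $F=\operatorname{Re}(\alpha e^{i\theta})$ and $G=\operatorname{Re}(\beta e^{-i\theta})$. The leading term of $\phi_{q,b}$ on $|\tau|\le\Lambda$ is
$$\sqrt\epsilon\,\big(f_1(\tau)F+\varsigma f_2(\tau)G\big),\qquad f_1=\zeta(\tau)e^\tau,\quad f_2=\zeta(-\tau)e^{-\tau}.$$
The two diagonal terms of its energy cancel the subtracted energies up to $\epsilon\,r_\Lambda$, with $r_\Lambda=O(e^{-2\Lambda})$. Moreover
$$\int_0^{2\pi}(F,G)\,d\theta=\int_0^{2\pi}(F_\theta,G_\theta)\,d\theta=\gamma,\qquad\int_{-\Lambda}^{\Lambda}(f_1'f_2'+f_1f_2)\,d\tau=-2 .$$
So the cross term is $-2\varsigma\gamma\epsilon$. ∎

### 4.3 The zero mode

In this section we choose $b$ such that $D=D_{\phi_{q,b}}$ has a kernel. Our frame identifies $\phi_{q,b}^*V$ with $\phi_0^*V$. On the disc we have $D=\partial_{\bar z}+A$, where
$$A=A^0+A^q+a+\rho,\qquad A^0=A[\phi_0],\quad A^q=A[\omega(\cdot/q)],\quad a=A[\omega_b(\cdot/q)]-A^q,$$
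and $\rho$ is the remainder. By (4.1.2), $\rho=-A^0$ for $\tau\le-\Lambda$. For $\tau\ge\Lambda$ we have $\rho=-A^q$, and in between $\rho=O(\sqrt\epsilon)$. Therefore
$$|A^0|\le C|z|,\qquad|A^q|\le\frac{C\epsilon^2}{(\epsilon+|z|)^3},\qquad|\rho|\le C\min\big(|z|,\ \epsilon^2|z|^{-3}\big). \tag{4.3.1}$$
The term $a$ is supported in $|z|\le C\epsilon$, and $\|a\|_2=O(\epsilon)$. The rescalings
$$T_qu=\sqrt\epsilon\,q^{-1}u(z/q),\qquad T_q'f=\sqrt\epsilon\,q^{-2}f(z/q)$$
are isometries of $L^4$ and $L^{4/3}$ respectively, and $(\partial_{\bar z}+A^q)T_q=T_q'D_\omega$.

The next lemma is the usual construction of a right inverse; compare McDuff and Salamon (2012, Chapter 10).

**Lemma 4.3.2.** *For small $\epsilon$, every $f\in L^{4/3}$ can be written as $f=Du+T_q'\iota(y)$, with $u\in W^{1,4/3}$ and $y\in\mathbb R^k$ depending linearly on $f$ and continuously on $b$, such that*
$$\|u\|_4\le C\|f\|_{4/3},\qquad|y-\Pi f_{in}|\le o(1)\|f\|_{4/3}.$$
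*Here $f_{in}=(T_q')^{-1}(1_{|z|\le\sqrt\epsilon}\,f)$.*

*Proof.* Choose $u_{in}$ with $D_\omega u_{in}=f_{in}-\iota\Pi f_{in}$, depending boundedly and linearly on $f_{in}$. Put $u_{out}=D_{\phi_0}^{-1}(f-1_{|z|\le\sqrt\epsilon}f)$. Take logarithmic cutoff functions $\eta_{in}$ and $\eta_{out}$ such that:

- $\eta_{in}=1$ for $|z|\le\epsilon^{1/2}$, and $\eta_{in}=0$ for $|z|\ge\epsilon^{1/4}$;
- $\eta_{out}=1$ for $|z|\ge\epsilon^{1/2}$, and $\eta_{out}=0$ for $|z|\le\epsilon^{3/4}$.

Their gradients tend to zero in $L^2$. With $u'=\eta_{in}T_qu_{in}+\eta_{out}u_{out}$ we find
$$Du'+T_q'\iota\Pi f_{in}-f=\big(\partial_{\bar z}\eta_{in}+\eta_{in}(A-A^q)\big)T_qu_{in}+\big(\partial_{\bar z}\eta_{out}+\eta_{out}(A-A^0)\big)u_{out}.$$
By (4.3.1) and $\|a\|_2=O(\epsilon)$, both brackets tend to zero in $L^2$. By Hölder's inequality the right hand side has $L^{4/3}$-norm $o(1)\|f\|_{4/3}$. A Neumann series finishes the proof. ∎

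**Lemma 4.3.3.** *There is a $b^*\in\mathbb R^k$, independent of $\epsilon$, $\Lambda$ and the two signs, with the following property. For small $\epsilon$ there is a $b=qb^*+o(\epsilon)$ such that $\ker D_{\phi_{q,b}}\ne0$.*

*Proof.* We use the torus to normalize $\|\psi\|_4=1$. Since $\psi$ is smooth on $\mathbb P^1$, we have $\psi(w)=v/w+O(|w|^{-2})$ for some $v\in\mathbb C^n$. Put
$$\psi_q=T_q\psi,\qquad\psi_q^r=\psi_q-\sqrt\epsilon\,v/z .$$
Then $|\psi_q|\le C\sqrt\epsilon/(\epsilon+|z|)$ and $|\psi_q^r|\le C\epsilon^{3/2}|z|^{-2}$.

As $D_{\phi_0}$ is invertible, $S\otimes\phi_0^*V$ has a unique meromorphic section $\sigma$ with polar part $v/z$ at $p$ and no other pole. The section $z\sigma$ is smooth and $A^0(0)=0$. Hence
$$\sigma=v/z+v_1+\sigma^r,\qquad v_1\in\mathbb C^n,\quad|\sigma^r|\le C|z| ,$$
where $\sigma^r$ is Lipschitz. We define $b^*=-\Pi(A[\omega]v_1)$ and consider the ball $|b-qb^*|\le\epsilon$.

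Let $\eta$ be a fixed cutoff function on the disc with $\eta=1$ for $|z|\le\frac12$. In the section
$$\Psi_1=\sqrt\epsilon\,\sigma+\eta\,\psi_q^r$$
the poles cancel, and $\|\Psi_1\|_4\to1$. On $|z|\ge\frac12$ we have $D\Psi_1=O(\epsilon^{3/2})$. On $|z|\le\frac12$ we have $\Psi_1=\psi_q+\sqrt\epsilon\,(v_1+\sigma^r)$, and the equations for $\psi_q$ and $\sigma$ give
$$D\Psi_1=a\Psi_1+\sqrt\epsilon\,A^qv_1+\sqrt\epsilon\,A^q\sigma^r+A^0\psi_q^r+\rho\Psi_1 .$$
By (4.3.1), the five terms satisfy in $L^{4/3}$
$$a\Psi_1=T_q'\iota(b)+O(\epsilon^2),\qquad\sqrt\epsilon\,A^qv_1=q\,T_q'(A[\omega]v_1),$$
$$\sqrt\epsilon\,A^q\sigma^r=O(\epsilon^2),\qquad A^0\psi_q^r=O(\epsilon^{3/2}),\qquad\rho\Psi_1=O(\epsilon^{5/4}).$$
The last estimate uses $|\rho\Psi_1|\le C\sqrt\epsilon\,\min(1,\epsilon^2|z|^{-4})$.

Thus $f=D\Psi_1$ has norm $O(\epsilon)$, and $\Pi f_{in}=b-qb^*+o(\epsilon)$. Lemma 4.3.2 gives a $u$ with $\|u\|_4=O(\epsilon)$ and
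$$D(\Psi_1-u)=T_q'\iota(y(b)),\qquad y(b)=b-qb^*+o(\epsilon),$$
where $y$ is continuous in $b$. For small $\epsilon$, the map $b\mapsto b-y(b)$ sends the ball $|b-qb^*|\le\epsilon$ into itself. By Brouwer's theorem, $y(b)=0$ for some $b=qb^*+o(\epsilon)$. For this $b$ the section $\Psi_1-u$ is a non-zero element of $\ker D$. ∎

### 4.4 Existence in every homotopy class

*Proof of Proposition 4.0.1.* Fix $\Lambda$ such that $|r_\Lambda|<\gamma$, and put $c_*=\sum b_i^*\,dE_\omega(\xi_i)$. Choose the sign of $q$ such that $qc_*\le0$, and then choose $\delta$ such that $\varsigma=1$. For $b$ as in Lemma 4.3.3, the map $\phi_{q,b}\in\mathfrak h$ has a non-zero zero mode. By Lemma 4.2.1,
$$\mu(\mathfrak h)\le E(\phi_{q,b})\le e(\mathfrak h)+m-\gamma\epsilon+o(\epsilon),$$
which is less than $e(\mathfrak h)+m$ for small $\epsilon$. ∎

**Theorem 4.4.1.** *Let $M$ be a closed spin Riemann surface and $N$ a closed complex hyperbolic manifold of complex dimension $n\geq2$. Every homotopy class $\mathfrak h$ of maps $M\to N$ contains a smooth non-constant Dirac-harmonic map with non-zero spinor. More precisely:*

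1. *If $\mathfrak h$ is trivial, it contains a coupled Dirac-harmonic map.*
2. *If $\mathfrak h$ is non-trivial and no harmonic map in $\mathfrak h$ carries a non-zero harmonic spinor, then $\mathfrak h$ contains a coupled Dirac-harmonic map with $e(\mathfrak h)<E(\phi)<e(\mathfrak h)+m$.*

*Proof.* The first case is Proposition 3.3.1. Let $\mathfrak h$ be non-trivial. If a harmonic map in $\mathfrak h$ carries a non-zero harmonic spinor, we keep one non-zero chiral component and set the other to zero. The curvature term then vanishes, and (1.1) holds.

Otherwise let $\phi_0\in\mathfrak h$ be harmonic. By Lemma 2.1.2, $D_{\phi_0}$ is invertible. Proposition 4.0.1 and Theorem 2.3.3 give a smooth solution in $\mathfrak h$ with $\psi\ne0$ and $E(\phi)=\mu(\mathfrak h)<e(\mathfrak h)+m$. By assumption $\phi$ is not harmonic. In particular it does not minimize the energy in $\mathfrak h$, so $E(\phi)>e(\mathfrak h)$. ∎

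**Example 4.4.2** (Coupled maps that are surjective on $\pi_1$). Let $M_T$ be obtained from two copies of $\mathbb P^1$, each with $g+1$ discs removed, by inserting $g+1$ flat cylinders $[0,T]\times S^1$. Choose a spin structure that agrees on both halves with that of $\mathbb P^1$. Let $\mathfrak h$ be represented by a map that is constant on the two halves and runs along fixed paths on the cylinders. Any non-trivial subgroup of $\pi_1(N)$ with $g$ generators is the image of $\pi_1(M_T)$ for such a class. For large $g$ this includes $\pi_1(N)$ itself. The class has $\deg\phi^*V=0$ and $e(\mathfrak h)=O(1/T)$.

Take a partition of unity $\eta_1+\eta_2=1$ that is constant on the two halves and linear on the cylinders, so that $\|d\eta_i\|_2^2=O(1/T)$. The support of each $\eta_i$ embeds conformally in $\mathbb P^1$ as a spin surface. If $\phi_0\in\mathfrak h$ is harmonic and $\psi\in\ker D_{\phi_0}$, then (2.1.1) gives
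$$\|\eta_i\psi\|_4\le C\big(\|d\eta_i\|_2+\|d\phi_0\|_2\big)\|\psi\|_4\le C\,T^{-1/2}\|\psi\|_4 .$$
So $\psi=0$ for large $T$. As the index is zero, the cokernel of $D_{\phi_0}$ vanishes too. Since $T_{\mathbb C}N=V\oplus\bar V$, every harmonic spinor along $\phi_0$ is built from elements of the kernel and cokernel and their conjugates, so there is none. By Theorem 4.4.1, $\mathfrak h$ contains a coupled Dirac-harmonic map.

## References

Agrachev, A. A. and Yu. L. Sachkov (2004). *Control Theory from the Geometric Viewpoint*. Springer.

Ammann, B. (2022). Are all Dirac-harmonic maps uncoupled? arXiv:2209.03074.

Ammann, B. and N. Ginoux (2013). Dirac-harmonic maps from index theory. *Calc. Var.* 47.

Artebani, M. and G. P. Pirola (2005). Algebraic functions with even monodromy. *Proc. Amer. Math. Soc.* 133.

Békési, B. M. (2026). A note on coupled Dirac-harmonic maps. arXiv:2610.10330.

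Brezis, H. and J.-M. Coron (1983). Large solutions for harmonic maps in two dimensions. *Comm. Math. Phys.* 92.

Chen, Q., J. Jost, J. Li and G. Wang (2006). Dirac-harmonic maps. *Math. Z.* 254.

Chen, Q., J. Jost, L. Sun and M. Zhu (2015). Dirac-geodesics and their heat flows. *Calc. Var.* 54.

Chen, Q., J. Jost, G. Wang and M. Zhu (2013). The boundary value problem for Dirac-harmonic maps. *J. Eur. Math. Soc.* 15.

Eells, J. and J. H. Sampson (1964). Harmonic mappings of Riemannian manifolds. *Amer. J. Math.* 86.

Frank, R. L. and M. Loss (2022). Existence of optimizers in a Sobolev inequality for vector fields. *Ars Inven. Anal.*

Hartman, P. (1967). On homotopic harmonic maps. *Canad. J. Math.* 19.

Hedberg, L. I. (1972). On certain convolution inequalities. *Proc. Amer. Math. Soc.* 36.

Jost, J. (1984). The Dirichlet problem for harmonic maps from a surface with boundary onto a 2-sphere with nonconstant boundary values. *J. Differential Geom.* 19.

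Jost, J., L. Sun and J. Zhu (2022). Dirac-harmonic maps with trivial index. arXiv:2209.04106.

Jost, J. and J. Zhu (2026a). Coupled Dirac-harmonic maps from closed spin tori. arXiv:2610.09754.

Jost, J. and J. Zhu (2026b). A complete existence criterion for coupled Dirac-harmonic maps from tori to surfaces. arXiv:2611.38279.

Keßler, E., A. Sheshmani and S.-T. Yau (2023). Torus actions on moduli spaces of super stable maps of genus zero. arXiv preprint.

McDuff, D. and D. Salamon (2012). *J-holomorphic Curves and Symplectic Topology*. 2nd ed. American Mathematical Society.

Rifford, L. (2014). *Sub-Riemannian Geometry and Optimal Transport*. Springer.

Schoen, R. and K. Uhlenbeck (1983). Boundary regularity and the Dirichlet problem for harmonic maps. *J. Differential Geom.* 18.

Schoen, R. and S.-T. Yau (1979). Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature. *Ann. of Math.* 110.

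Wang, C. and D. Xu (2009). Regularity of Dirac-harmonic maps. *Int. Math. Res. Not.*

White, B. (1988). Homotopy classes in Sobolev spaces and the existence of energy minimizing maps. *Acta Math.* 160.
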